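\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,tikz,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\fS}{{\mathfrak S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\sbe}{\subseteq}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\std}{std}

\begin{document}
\pagestyle{plain}

\title{Classifying Knuth closed permutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $\Pi$ of permutations is pattern-Knuth closed if the permutations avoiding it form a union of Knuth classes. This property makes the pattern quasisymmetric functions $Q_n(\Pi)$ Schur nonnegative for all $n$. Hamaker, Pawlowski, and Sagan determined when one Knuth class is pattern-Knuth closed, and Bloom and Sagan did the same for two. We classify the avoidance classes of all pattern-Knuth closed sets, up to the deletion of a bounded number of entries. Each proper one is, in a unique way, a finite union of classes indexed by signed arc diagrams. A diagram prescribes bounds on the lengths of monotone subsequences within intervals of values. Bloom and Sagan observed that pattern-Knuth closure and swap closure are different in general. Our classification shows that, at the level of avoidance classes, finite unions and a bounded number of entries account for the whole difference.
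\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$ and $[i,j]=\{i,\dots,j\}$, and let $\fS_n$ be the set of permutations of $[n]$ in one-line notation. A sequence $w$ of distinct numbers is order isomorphic to a unique permutation, its {\em standardization} $\std w$. A permutation $\si$ {\em contains} the pattern $\pi$ when one of its subsequences standardizes to $\pi$, and {\em avoids} $\pi$ otherwise. If $\Pi$ is any set of nonempty permutations, possibly infinite and of mixed lengths, put
$$
\fS_n(\Pi)=\{\si\in\fS_n \mid \text{$\si$ avoids all $\pi\in\Pi$}\},
\qquad
\Av(\Pi)=\bigcup_{n\ge0}\fS_n(\Pi).
$$
The sets $\Av(\Pi)$ are called {\em classes}. They are exactly the nonempty sets of permutations closed under deleting entries and standardizing. A class is {\em proper} if it omits some permutation. The increasing and decreasing elements of $\fS_k$ are denoted $\iota_k$ and $\delta_k$.

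For $S\sbe[n-1]$, Gessel's {\em fundamental quasisymmetric function}~\cite{ges} is $F_S=\sum x_{i_1}\cdots x_{i_n}$, summed over all $i_1\le\dots\le i_n$ with $i_j<i_{j+1}$ for $j\in S$. With $\Des\si=\{j\mid \si_j>\si_{j+1}\}$, Hamaker, Pawlowski, and Sagan~\cite{hps} defined
$$
Q_n(\Pi)=\sum_{\si\in\fS_n(\Pi)}F_{\Des\si}
$$
and asked when this is symmetric, or a nonnegative sum of Schur functions $s_\la$, for all $n$.

The Robinson-Schensted correspondence supplies a general reason for this to happen. Let $P(\si)$ be the insertion tableau of $\si$, drawn in English notation. The {\em Knuth class} of a standard Young tableau $P$ is $K(P)=\{\si\mid P(\si)=P\}$, and its members are said to be {\em Knuth equivalent}. If $P$ has shape $\la$ then
\begin{equation}\label{schur}
\sum_{\si\in K(P)}F_{\Des\si}=s_\la;
\end{equation}
see~\cite{hps}. We call a class {\em Knuth closed} if it is a union of Knuth classes. As in~\cite{hps}, the set $\Pi$ is {\em pattern-Knuth closed} if $\Av(\Pi)$ is Knuth closed. In that case every $Q_n(\Pi)$ is Schur nonnegative by~\eqref{schur}.

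It is shown in~\cite{hps} that $K(P)$ is pattern-Knuth closed exactly when $P$ is a superstandard hook, that is, a tableau of hook shape numbered row by row or column by column. Bloom and Sagan~\cite[Section 5]{bs} explained this using a notion due to Lewis. Say that $a$ is an {\em $i$-descent} of $\si$ if $a+1$ lies to the left of $a$, and let $D_J^{-1}\sbe\fS_n$ consist of the permutations with $i$-descent set $J$. A set is {\em swap closed} if it is a union of sets $D_J^{-1}$, where we allow $n$ to vary. Equivalently, it is closed under exchanging adjacent entries that differ by more than one. Swap closed sets are pattern-Knuth closed~\cite{hps,bs}. Bloom and Sagan proved the converse for a union of at most two Knuth classes, and for sets whose members share an $i$-descent set. They also showed that it fails for a union of three Knuth classes.

Later work has concentrated on small pattern sets. Marmor~\cite{mar} proved a sharp lower bound on the size of a nontrivial $\Pi\sbe\fS_k$ with all $Q_n(\Pi)$ symmetric, and Le~\cite{le} found all such $\Pi$ with $\#\Pi\le k-1$. The closest result we know with no size restriction is older. Albert~\cite{alb} classified the classes in which membership depends only on the {\em shape} of $P(\si)$. This is a much stronger requirement than Knuth closure, and a proper class satisfying it has no element with both a long increasing and a long decreasing subsequence.

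We classify all Knuth closed classes up to a bounded number of entries. For a class $\cU$, let $\cU^{+c}$ consist of the permutations that can be brought into $\cU$ by deleting at most $c$ entries. The classification, Theorem~\ref{main}, has the following consequence.

\begin{thm}\label{swap}
Let $\Pi$ be a nonempty pattern-Knuth closed set. Then there are finite swap closed sets $\Sigma_1,\dots,\Sigma_s$ and a constant $c$ such that
$$
\cU\sbe\Av(\Pi)\sbe\cU^{+c},\qquad\text{where}\quad \cU=\Av(\Sigma_1)\cup\dots\cup\Av(\Sigma_s).
$$
\end{thm}

The class $\cU$ is canonical, and we determine exactly which classes occur as $\cU$. Neither the union nor the constant $c$ can be removed.

We use some standard facts about tableaux, for which see~\cite{ful,sag}. A {\em Knuth move} on a word changes three consecutive letters by
$$
xzy\leftrightarrow zxy\quad(x\le y<z)\qquad\text{or}\qquad yxz\leftrightarrow yzx\quad (x<y\le z).
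$$
The {\em row word} of a tableau lists its rows from the bottom up, each in increasing order. The {\em column word} lists its columns from left to right, each in decreasing order.

\begin{thm}[\cite{knu,gre}]\label{RS}
\leavevmode
\begin{enumerate}
\item[(a)] Two words have the same insertion tableau if and only if they are connected by Knuth moves.
\item[(b)] The row word and the column word of $P$ both have insertion tableau $P$.
\item[(c)] Knuth equivalence of permutations is preserved by reversal and by restriction to an interval of values.
\item[(d)] The least number of entries whose deletion makes $\si$ avoid $\delta_{k+1}$ is the number of boxes of $P(\si)$ below row $k$. The same holds for $\iota_{k+1}$ and the boxes to the right of column $k$.\hfill\qed
\end{enumerate}
\end{thm}

Here is the plan of the paper. Section~\ref{ad} introduces arc diagrams and states the classification. In Section~\ref{rw} we relate diagrams to monotone subwords by way of the Bruhat order and the stylic monoid. Section~\ref{sw} contains the key comparison theorem, which forces many permutations into a Knuth closed class as soon as it contains all stretchings of one word. The classification is proved in Section~\ref{kc}. The last section gives some consequences and shows that the statement is sharp.

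\section{Arc diagrams}\label{ad}

A {\em signed alphabet} is a finite totally ordered set in which each element is declared positive or negative. A nonempty interval is {\em pure} if its elements have a common sign, and then the interval itself is called positive or negative. The maximal pure intervals are the {\em zones}.

A {\em diagram} $\Ga$ consists of
\begin{itemize}
\item a signed alphabet of {\em vertices}, identified with $[m]$ for some $m\ge0$,
\item positive integer {\em weights} $k_1,\dots,k_m$, and
\item a multiset of {\em arcs} $(i,j)$, where $i<j$ and $[i,j]$ is pure,
\end{itemize}
such that at most $k_i$ arcs start at $i$ and at most $k_i$ arcs end at $i$. The {\em rank} of a pure interval is
$$
r_\Ga(i,j)=k_i+\dots+k_j-\#\{\text{arcs with both ends in $[i,j]$}\}.
$$
We also write $r_\Ga(K)$ when $K=[i,j]$, and we drop the subscript when $\Ga$ is understood. By the condition on the arcs, enlarging a pure interval never lowers its rank.

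A {\em violation} for the pure interval $[i,j]$ in a permutation $\si$ is a subsequence of length $r(i,j)+1$ which is decreasing if $[i,j]$ is positive and increasing if $[i,j]$ is negative. Integers $0=n_0\le n_1\le\dots\le n_m=n$ divide the values of $\si\in\fS_n$ into {\em blocks} $[n_{i-1}+1,n_i]$. They form a {\em $\Ga$-cut} if no pure $[i,j]$ has a violation with all its values in blocks $i,\dots,j$. Define
$$
\cC(\Ga)=\{\si\mid\text{$\si$ has a $\Ga$-cut}\},
$$
and for a set $\cG$ of diagrams let $\cC(\cG)$ be the union of the $\cC(\Ga)$ with $\Ga\in\cG$.

The empty diagram gives only the empty permutation. A single vertex of weight $k$ gives $\Av(\delta_{k+1})$ or $\Av(\iota_{k+1})$ according to its sign. For the diagram
\begin{center}
\begin{tikzpicture}
\filldraw (0,0) circle (2pt) node[below=2pt] {$+2$};
\filldraw (1.5,0) circle (2pt) node[below=2pt] {$+2$};
\filldraw (3,0) circle (2pt) node[below=2pt] {$-1$};
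\draw (0,0) to[out=70,in=110] (1.5,0);
\end{tikzpicture}
\end{center}
the values must split into a low, a middle, and a high block. The low and middle blocks each avoid $321$, together they avoid $4321$, and the high block is decreasing.

A {\em morphism} $\Ga\to\Ga'$ is a weakly increasing, sign-preserving map $f$ of vertices such that
$$
r_\Ga(i,j)\le r_{\Ga'}(f(i),f(j))\qquad\text{whenever $i\le j$ and $[f(i),f(j)]$ is pure.}
$$
Note that $[i,j]$ is then pure as well, and that a composition of morphisms is a morphism. We write $\Ga\le\Ga'$ if a morphism exists. A diagram is {\em reduced} if, for each $i<m$, the number of arcs $(i,i+1)$ is less than both $k_i$ and $k_{i+1}$. Lemma~\ref{reduced} will show that $\le$ partially orders the reduced diagrams.

Finally, an {\em $N$-inflation} of $\si$ is a permutation obtained by replacing each entry with a monotone run of $N$ consecutive values. Each run may be increasing or decreasing. The {\em core} of a class $\cC$ is the subclass
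$$
\cC^\circ=\{\si\mid\text{for every $N\ge1$, some $N$-inflation of $\si$ lies in $\cC$}\}.
$$
Deleting $c$ entries from a $(c+1)$-inflation of $\si$ leaves a copy of $\si$. So for any classes $\cC$ and $\cU$,
\begin{equation}\label{core}
\cC\sbe\cU^{+c}\quad\text{implies}\quad\cC^\circ\sbe\cU.
\end{equation}
We can now state our main result.

\begin{thm}\label{main}
Let $\cC$ be a proper Knuth closed class. There is exactly one finite antichain $\cG$ of reduced diagrams such that
$$
\cC(\cG)\sbe\cC\sbe\cC(\cG)^{+c}
$$
for some constant $c$, and $\cC(\cG)$ is the core of $\cC$.

Moreover, $\cG\mapsto\cC(\cG)$ is a bijection from the nonempty finite antichains of reduced diagrams to the proper Knuth closed classes that equal their cores.
\end{thm}

We begin by checking that the classes $\cC(\Ga)$ have the advertised properties. Theorem~\ref{swap} follows at once from Theorem~\ref{main} and the next proposition.

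\begin{prop}\label{basic}
For each diagram $\Ga$, the set $\cC(\Ga)$ is a proper Knuth closed class equal to its core. Also, $\cC(\Ga)=\Av(\Sigma)$ for a finite swap closed set $\Sigma$.
\end{prop}
\begin{proof}
If $m=0$ take $\Sigma=\fS_1$. Suppose $m\ge1$. A $\Ga$-cut of $\si$ induces one of each pattern of $\si$. By Theorem~\ref{RS} (c) and (d), it is also a $\Ga$-cut of each permutation Knuth equivalent to $\si$. If we inflate the entries of positive blocks by increasing runs and those of negative blocks by decreasing runs, then we again have a $\Ga$-cut. So $\cC(\Ga)$ is a Knuth closed class equal to its core.

An {\em obstruction} in $\si$ consists of indices $0=j_0<j_1<\dots<j_s=m$ with each $[j_{a-1}+1,j_a]$ pure, together with violations $V_a$ for these intervals such that $\max V_a\le\min V_{a+1}$ for $a<s$. We claim that $\si\in\cC(\Ga)$ if and only if $\si$ has no obstruction.

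Suppose $\si$ has both a $\Ga$-cut and an obstruction. If $\min V_a>n_{j_{a-1}}$ then $\max V_a>n_{j_a}$, by the definition of a cut. By induction $\max V_s>n_m=n$, which is absurd.

For the converse, set $n_0=0$. Having chosen $n_0,\dots,n_{j-1}$, let $n_j$ be the largest $t\in[n_{j-1},n]$ such that no pure $[i,j]$ has a violation with values in $[n_{i-1}+1,t]$. The choice $t=n_{j-1}$ qualifies because $r(i,j-1)\le r(i,j)$ for $i<j$. If $n_m=n$ we have a $\Ga$-cut. Otherwise all $n_j<n$, so for each $j$ some pure $[i,j]$ has a violation with values in $[n_{i-1}+1,n_j+1]$. Apply this with $j=m$, then with $j$ replaced by $i-1$, and continue until reaching $0$. The violations found form an obstruction, and the claim is proved.

Let $\Sigma$ consist of the permutations having an obstruction that uses all of their entries. This set is finite and nonempty, and $\cC(\Ga)=\Av(\Sigma)$ by the claim. In a member of $\Sigma$ the values of each $V_a$ form an interval. Whether an interval of values appears in increasing or in decreasing order depends only on the $i$-descent set. Hence $\Sigma$ is swap closed.
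\end{proof}

The counterexample of Bloom and Sagan illustrates the role of unions. It is the set $\Pi\sbe\fS_4$ of permutations whose insertion tableaux have shape $(3,1)$. A permutation contains a member of $\Pi$ exactly when it contains $123$ and is not increasing. Thus $\Av(\Pi)=\Av(123)\cup\Av(21)$, which corresponds to an antichain of two diagrams with one vertex each.

\section{Ranks of words}\label{rw}

Let $w$ be a word on a signed alphabet $A$. Subwords need not occupy consecutive positions. For a pure interval $K\sbe A$, define $\rho_w(K)$ to be the greatest length of a subword with letters in $K$ which is strictly decreasing if $K$ is positive, and strictly increasing if $K$ is negative. Empty intervals are given rank $0$. Equalities and inequalities between rank functions are meant to hold on all pure intervals.

A {\em unit diagram} on $A$ is a diagram with vertex set $A$ and all weights equal to $1$. On one zone, the rank functions of unit diagrams are those that define the interval positroid varieties without zero columns; see Knutson~\cite{knt}. We will not need this geometry.

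\begin{prop}\label{ranks}
Let $u$ and $v$ be words on a signed alphabet $A$.
\begin{enumerate}
\item[(a)] If $v$ uses every letter of $A$, then $\rho_v=r_E$ for some unit diagram $E$ on $A$.
\item[(b)] If $E$ is a unit diagram on $A$ and $\rho_u\le r_E$, then $u$ is a subword of a word $u'$ with $\rho_{u'}=r_E$.
\end{enumerate}
\end{prop}

The function $\rho_w$ depends only on the restrictions of $w$ to the zones, and reversing a word exchanges the roles of the two signs. So for the rest of this section we may take $A=[m]$ with all letters positive.

We use the transposition networks of Krusche and Tiskin~\cite{kt,tis}. The next lemma and part (a) are forms of their results, and we prove them in order to fix conventions.

Take $N\ge m$ and a set $X\sbe[N]\times[m]$ of {\em marked cells}. Let $w(X)=w_1\cdots w_N$, where the factor $w_t$ lists in increasing order those $j$ with $(t,j)\in X$. Any given word has this form once $N$ is large. Now start from the sequence
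$$
1-N,\ \dots,\ -1,\ 0,\ 1,\ \dots,\ m
$$
in positions $1,\dots,N+m$, and make passes $t=N,N-1,\dots,1$. Pass $t$ visits the cells $(t,1),\dots,(t,m)$ in turn. At an unmarked cell $(t,j)$ it puts the entries in positions $t+j-1$ and $t+j$ into decreasing order, and at a marked cell it does nothing. Call the final sequence $\alpha(X)$. For any rearrangement $\alpha$ of the starting sequence, let
$$
f_\alpha(i,j)=\#\{p\le j\mid\alpha_p\le i\}.
$$

\begin{lem}\label{network}
For $0\le i,j\le m$ we have $f_{\alpha(X)}(i,j)=\min(i,j)+\rho_{w(X)}([i+1,j])$.
\end{lem}
\begin{proof}
Fix $i$ and call an entry {\em small} if it is at most $i$. Let $g_t(j)$ count the small entries in positions $t,\dots,t+j-1$ after pass $t$. Thus $g_t(0)=0$, and the starting sequence gives $g_{N+1}(j)=\min(i,j)$. We claim that
\begin{equation}\label{rec}
g_t(j)=\begin{cases}
g_{t+1}(j-1)+1&\text{if $(t,j)\in X$,}\\
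\max\{g_t(j-1),\,g_{t+1}(j)\}&\text{otherwise.}
\end{cases}
\end{equation}
When pass $t$ begins, position $t$ still holds the small entry $t-N$. So just before $(t,j)$ is visited, positions $t,\dots,t+j-1$ hold $g_{t+1}(j-1)+1$ small entries. This settles the marked case. At the same moment positions $t,\dots,t+j$ hold $g_{t+1}(j)+1$ small entries, so the two positions being compared hold $e=g_{t+1}(j)+1-g_t(j-1)$ of them. After sorting, the first of the two is small only if $e=2$. Hence $g_t(j)=g_t(j-1)+\max(0,e-1)$, as claimed.

Now put $h_t(j)=\min(i,j)+\rho_{w_t\cdots w_N}([i+1,j])$. This has the same initial values as $g$, so it suffices to check~\eqref{rec} for $h$. That is trivial for $j\le i$, where $h_t(j)=j$. Suppose $j>i$ and consider a strictly decreasing subword of $w_t\cdots w_N$ on $[i+1,j]$. It uses at most one letter of $w_t$, so removing its first letter leaves a subword of $w_{t+1}\cdots w_N$ on $[i+1,j-1]$. If $j$ occurs in $w_t$, then any subword of the latter kind can be preceded by $j$, which gives the first case. If $j$ does not occur in $w_t$, then our subword either omits $j$ or lies entirely in $w_{t+1}\cdots w_N$, which gives the second.
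\end{proof}

\begin{proof}[Proof of Proposition~\ref{ranks}]
For (a), write $v=w(X)$ and $\alpha=\alpha(X)$. The lemma gives $f_\alpha(p,p)=p$, so $\alpha_p\le p$ for $p\le m$. It also gives
$$
\rho_v([i+1,j])=j-i-\#\{p\le j\mid \alpha_p>i\}\qquad(0\le i\le j\le m).
$$
Since every letter occurs in $v$, the case $j=i+1$ shows that $\alpha_p\ne p$. So the pairs $(\alpha_p,p)$ with $p\le m$ and $\alpha_p\ge1$ are the arcs of the required unit diagram.

For (b), write $u=w(X)$ and $\alpha=\alpha(X)$. We build another rearrangement $\beta$ of the starting sequence. Set $\beta_p=q$ for each arc $(q,p)$ of $E$. Fill the remaining positions $p\le m$ from left to right with $1-N,2-N,\dots$, and fill the last $N$ positions with the unused values in increasing order. For $0\le i,j\le m$ we have
\begin{equation}\label{beta}
f_\beta(i,j)=\min(i,j)+r_E([i+1,j])\ge f_\alpha(i,j).
\end{equation}
By construction,
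\begin{align*}
f_\beta(i,j)&=\min\{i+N,\ f_\beta(0,j)\}&&\text{for $-N\le i<0$ and $j\le m$,}\\
f_\beta(i,j)&=\min\{i+N,\ f_\beta(i,m)+j-m\}&&\text{for $-N\le i\le m$ and $j>m$.}
\end{align*}
For $\alpha$, or any other rearrangement, the corresponding right sides are upper bounds for the left sides. Hence $f_\beta\ge f_\alpha$ everywhere. This says that $\beta\le\alpha$ in the Bruhat order~\cite[Theorem 2.1.5]{bb}.

The cells at which the network actually exchanges two entries spell a reduced word for $\alpha$, because each exchange creates one inversion. By the subword property~\cite[Theorem 2.2.2]{bb}, some subset $Y$ of these cells spells a reduced word for $\beta$. Let $X'$ be the complement of $Y$ in $[N]\times[m]$. Each step of a reduced word puts an increasing pair into decreasing order, so $\alpha(X')=\beta$. As $X'\supseteq X$, the word $u'=w(X')$ contains $u$. Finally, $\rho_{u'}=r_E$ by Lemma~\ref{network} and~\eqref{beta}.
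\end{proof}

We also need to connect words with equal rank functions. This is done by Abram and Reutenauer's presentation of their stylic monoid.

\begin{thm}[\cite{ar}]\label{stylic}
Let $u,v$ be words on $[m]$. Suppose that $P(u\gamma)$ and $P(v\gamma)$ have the same first column for every strictly decreasing word $\gamma$ on $[m]$, including the empty one. Then $u$ and $v$ are connected by Knuth moves and moves $xx\leftrightarrow x$.\hfill\qed
\end{thm}

The form we need is also contained in work of Aird and Ribeiro~\cite{air}.

\begin{cor}\label{equal}
If $u,v$ are words on a positive alphabet and $\rho_u=\rho_v$, then $u$ and $v$ are connected by Knuth moves and moves $xx\leftrightarrow x$.
\end{cor}
\begin{proof}
By Schensted's theorem, the number of entries at most $j$ in the first column of $P(u\gamma)$ is the greatest length of a strictly decreasing subword of $u\gamma$ on $[j]$. Viewing $\gamma$ as a set, this is
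$$
\max_{0\le i\le j}\bigl(\rho_u([i+1,j])+\#(\gamma\cap[i])\bigr).
$$
So that column is determined by $\rho_u$ and $\gamma$, and Theorem~\ref{stylic} applies.
\end{proof}

\section{Stretchable words}\label{sw}

Throughout this section $\cC$ is a Knuth closed class and $A$ is a signed alphabet. To standardize a word on $A$, regard the copies of a positive letter as increasing from left to right and the copies of a negative letter as decreasing. Subwords then standardize to patterns. We write $w\in\cC$ to mean $\std w\in\cC$.

Write $u\sim u'$ if $u$ and $u'$ are rearrangements of each other with Knuth equivalent standardizations. In that case $puq\sim pu'q$ for all words $p,q$. Indeed, the two standardizations agree outside the middle factors, and these factors have the same set of values and the patterns $\std u$ and $\std u'$. On positive letters, $\sim$ is the usual Knuth equivalence of words.

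Let $w^{(N)}$ be the result of replacing each letter $x$ of $w$ by $x^N$. Call $w$ {\em stretchable} if $w^{(N)}\in\cC$ for all $N\ge1$. The goal of this section is the following comparison theorem.

\begin{thm}\label{compare}
Suppose that $v$ is stretchable and uses every letter of $A$. Then every word $u$ on $A$ with $\rho_u\le\rho_v$ is stretchable.
\end{thm}

The hypothesis on $u$ puts no condition on how letters from different zones are interleaved.

We will use a symmetry. Reversing a word and changing all signs reverses its standardization and preserves its rank function. Since the reversal of $\cC$ is Knuth closed, each statement about positive letters has a {\em mirror image} about negative letters.

\begin{lem}\label{moves}
Each of the following operations preserves stretchability:
\begin{enumerate}
\item[(a)] deleting a letter, or replacing a letter $x$ by $xx$;
\item[(b)] a Knuth move on three positive letters;
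\item[(c)] exchanging adjacent letters of opposite signs.
\end{enumerate}
\end{lem}
\begin{proof}
Let the operation take $w$ to $w'$. In (a), the word $w'^{(N)}$ is a subword of $w^{(2N)}$. For (b), row insertion shows that
$$
x^Nz^Ny^N\sim z^Nx^Ny^N\quad(x\le y<z),\qquad y^Nz^Nx^N\sim y^Nx^Nz^N\quad(x<y\le z).
$$
In each case the right side is the row word of the common insertion tableau.

For (c), let the letters be $x<y$. Suppose $x$ is positive and $y$ is negative. Then $xyx\sim yxx$ and $xyy\sim yxy$, since both pairs standardize to $132$ and $312$. So any two rearrangements of a word on $\{x,y\}$ with the same last letter are equivalent. Suppose instead that $x$ is negative and $y$ is positive. Then $xxy\sim xyx$ and $yxy\sim yyx$, since both pairs standardize to $213$ and $231$. So any two rearrangements with the same first letter are equivalent.

In either case, $x^{N+1}y^{N+1}$ is equivalent to a word containing $y^Nx^N$, and $y^{N+1}x^{N+1}$ is equivalent to a word containing $x^Ny^N$. Thus $w^{(N+1)}\in\cC$ implies $w'^{(N)}\in\cC$.
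\end{proof}

The next lemma shows that one negative letter separates the positive letters below it from those above it.

\begin{lem}\label{commute}
If $w$ is stretchable and uses every letter of $A$, then it remains stretchable after exchanging two adjacent letters from different zones.
\end{lem}
\begin{proof}
By Lemma~\ref{moves} (c) and symmetry, we may assume that the letters $x<z$ are both positive. There is a negative letter $y$ with $x<y<z$, and it occurs in $w$. A factor $zx$ can be changed to $xz$ by the steps $zx\to zxx\to xzx\to xz$ of Lemma~\ref{moves}. It remains to change $xz$ to $zx$.

By Lemma~\ref{moves} (c), the stretchability of a word depends only on its subword of positive letters and its subword of negative letters. We may interleave these so that a copy of $y$ stands between $x$ and $z$. So it suffices to show that if $p\,xyz\,q$ is stretchable then so is $p\,zyx\,q$.

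Fix $N$. For a word $s=s_1\cdots s_{2N}$ on $\{x,z\}$, put
$$
s[M]=y^Ms_1y^Ms_2\cdots y^Ms_{2N}y^M.
$$
Call $s$ {\em good} if $p^{(N)}\,s[M]\,q^{(N)}\in\cC$ for all $M\ge1$. The word $x^Nz^N$ is good by Lemma~\ref{moves} (a) and (c).

Suppose $s$ is good and $s'$ comes from $s$ by changing one factor $xz$ to $zx$. In $s[2M]$, delete the copies of $y$ between this $x$ and this $z$. We obtain a factor
$$
y^{2M}xz\ \sim\ y^{2M}zx\ \sim\ y^Mzy^Mx.
$$
Here we used $yxz\sim yzx$ once and $yyz\sim yzy$ a further $M$ times, both being instances of $213\sim231$. After making this replacement and deleting surplus copies of $y$ we are left with $s'[M]$. So $s'$ is good.

It follows that $z^Nx^N$ is good. Since $(z^Nx^N)[N]$ contains $z^Ny^Nx^N$, we conclude that $(p\,zyx\,q)^{(N)}\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compare}]
By Proposition~\ref{ranks} (a) and (b), the word $u$ is a subword of a word with the same rank function as $v$. So we may assume $\rho_u=\rho_v$.

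Use Lemma~\ref{commute} to rearrange $v$ into the concatenation of its restrictions to the zones. By Corollary~\ref{equal} and Lemma~\ref{moves}, we can replace the factor belonging to a positive zone by the restriction of $u$ to that zone, and the word stays stretchable. The mirror images of these results handle the negative zones. The resulting word still uses every letter, so Lemma~\ref{commute} lets us rearrange it into $u$.
\end{proof}

\section{Knuth closed classes}\label{kc}

We now prove Theorem~\ref{main}. Fix a proper Knuth closed class $\cC$. The first step is to encode representatives of its Knuth classes by words on a finite alphabet. The following lemma is close to a result of Adin and Roichman~\cite{adr} on shape avoidance, and the subarrays in its proof are those studied by Fishburn and Graham~\cite{fg}.

\begin{lem}\label{runs}
There is a $d\ge1$ such that each $\si\in\cC$ is Knuth equivalent to a concatenation of $d$ decreasing sequences followed by $d$ increasing sequences, some of which may be empty.
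\end{lem}
\begin{proof}
Choose $k\ge2$ and $\pi\in\fS_k$ outside $\cC$. Let $\si\in\cC$ and suppose that $P=P(\si)$, with entries $p_{i,j}$, contains the box $(d+1,d+1)$. Color each choice of rows $i<i'$ and columns $j<j'$ in $[d+1]$ according to whether $p_{i,j'}<p_{i',j}$. If $d$ is large in terms of $k$, the product Ramsey theorem gives a $k\times k$ subarray on which the color is constant.

If the inequality holds throughout, then all entries in one row of the subarray are smaller than all entries in the next. Taking from its $j$th column the entry in its row $\pi_j$ gives a copy of $\pi$ in the column word of $P$. If the inequality fails throughout, the columns of the subarray are ordered in the same way, and the row word of $P$ contains $\pi$. Both words lie in $\cC$, a contradiction.

So the part of $P$ below row $d$ has at most $d$ columns. In the row word of $P$, replace the row word of this part by its column word.
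\end{proof}

Fix this $d$. Declare $t\in[2d]$ negative if $t\le d$ and positive otherwise. For a word $\omega$ of length $n$ on $[2d]$, define $\phi(\omega)\in\fS_n$ by concatenating $2d$ runs. Run $t$ lists the set $\{a\mid\omega_a=t\}$, in decreasing order if $t$ is negative and in increasing order if $t$ is positive. Deleting a letter of $\omega$ deletes an entry of $\phi(\omega)$. Therefore the language
$$
L=\{\omega\mid\phi(\omega)\in\cC\}
$$
is closed under taking subwords. By Lemma~\ref{runs}, $\phi(L)$ meets every Knuth class in $\cC$.

Write $B^*$ for the set of all words on $B$, and $\epsilon$ for the empty word. We need a well-known consequence of Higman's lemma, which goes back to Jullien.

\begin{thm}[see~\cite{acbj}]\label{products}
A language on a finite alphabet that is closed under taking subwords is a finite union of concatenation products $X_1\cdots X_l$. Each factor $X_i$ is either $B^*$ for a nonempty set of letters $B$, or $\{\epsilon,t\}$ for a letter $t$.\hfill\qed
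\end{thm}

Each such product gives rise to a diagram.

\begin{lem}\label{extract}
Suppose $B_1^*\cdots B_m^*\sbe L$ with all $B_i$ nonempty. Then there is a diagram $\Ga$ with vertex set $[m]$ such that
\begin{enumerate}
\item[(a)] for any $\omega^1\in B_1^*,\dots,\omega^m\in B_m^*$, the permutation $\phi(\omega^1\cdots\omega^m)$ has a $\Ga$-cut whose block sizes are the lengths of the $\omega^i$, and
\item[(b)] $\cC(\Ga)\sbe\cC$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume for now that the elements of each $B_i$ have a common sign, and give that sign to $i$. Let $A$ be any alphabet made of nonempty consecutive intervals $A_1<\dots<A_m$, where the letters of $A_i$ have the sign of $i$. Define
$$
v_A=v_1v_2\cdots v_{2d},
$$
where $v_t$ lists the letters of all $A_i$ with $t\in B_i$, in decreasing order if $t$ is negative and in increasing order if $t$ is positive. This word uses every letter of $A$. All letters of $v_t$ have the sign of $t$, so $v_t^{(N)}$ standardizes to a monotone run in the direction prescribed for $t$. Hence $\std v_A^{(N)}=\phi(\omega)$ for some $\omega\in B_1^*\cdots B_m^*$, and $v_A$ is stretchable.

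We can now justify our assumption. Suppose some $B_i$ contains letters $t,t'$ of opposite signs. Then $L$ contains the product $(\{t\}^*\{t'\}^*)^k$ for every $k$. Apply the construction to this product with all the intervals of size one. We get a stretchable word using every letter of an alphabet with $2k$ alternating signs. All pure intervals of this alphabet are singletons, so Theorem~\ref{compare} gives $\fS_{2k}\sbe\cC$. As $k$ is arbitrary, this contradicts the fact that $\cC$ is proper.

For a pure $[i,j]\sbe[m]$, let $R(i,j)$ be the greatest length of a sequence $(i_1,t_1),\dots,(i_s,t_s)$ with
$$
i_a\in[i,j],\qquad t_a\in B_{i_a},\qquad t_1<\dots<t_s,
$$
in which the $i_a$ weakly decrease if $[i,j]$ is positive and weakly increase if it is negative. Note that $1\le R(i,j)\le d$. A subword counted by $\rho_{v_A}$ takes at most one letter from each $v_t$, and so determines such a sequence. Conversely, such a sequence comes from a subword whenever enough letters are available. Thus, for an interval $K\sbe A_i\cup\dots\cup A_j$,
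\begin{equation}\label{R}
\rho_{v_A}(K)=R(i,j)\qquad\text{if $K$ has at least $d$ letters from each of $A_i,\dots,A_j$.}
\end{equation}

Take $A$ with all $\#A_i=d$. By Proposition~\ref{ranks} (a), we have $\rho_{v_A}=r_E$ for a unit diagram $E$. Give vertex $i$ the weight $k_i=r_E(A_i)=R(i,i)$. Give $\Ga$ one arc $(i,j)$ for each arc of $E$ from $A_i$ to $A_j$ with $i<j$. There are $\#A_i-k_i$ arcs of $E$ inside $A_i$, so at most $k_i$ arcs leave $A_i$ and at most $k_i$ enter it. Hence $\Ga$ is a diagram, and
$$
r_\Ga(i,j)=r_E(A_i\cup\dots\cup A_j)=R(i,j).
$$

For (a), a violation for $[i,j]$ inside blocks $i,\dots,j$ would take at most one entry from each run of $\phi(\omega^1\cdots\omega^m)$. Recording the block and the run of each entry would give a sequence of length $R(i,j)+1$ of the kind above, which is impossible.

For (b), let $\si$ have a $\Ga$-cut. Form a new alphabet $A$ as follows. The interval $A_i$ consists of the values in block $i$, with $d$ new letters inserted before the first value, between each two consecutive values, and after the last. An empty block is replaced by $d$ new letters. Then $\si$ is a word on $A$, and we claim that $\rho_\si\le\rho_{v_A}$.

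Let $K\sbe A$ be pure. If $K$ contains at most one letter of $\si$, then $\rho_\si(K)\le1\le\rho_{v_A}(K)$. Otherwise let $K'$ be the interval from the least to the greatest letter of $\si$ in $K$, and say its ends lie in $A_i$ and $A_j$. The new letters ensure that~\eqref{R} applies to $K'$, so
$$
\rho_\si(K)\le r_\Ga(i,j)=\rho_{v_A}(K')\le\rho_{v_A}(K).
$$
This proves the claim, and Theorem~\ref{compare} gives $\si\in\cC$.
\end{proof}

The next two lemmas will give uniqueness.

\begin{lem}\label{order}
Let $\cG$ be a finite set of diagrams. Then $\cC(\Ga)\sbe\cC(\cG)$ if and only if $\Ga\le\Ga'$ for some $\Ga'\in\cG$.
\end{lem}
\begin{proof}
Let $f:\Ga\to\Ga'$ be a morphism. Given a $\Ga$-cut, let the new block $i'$ be the union of the blocks indexed by $f^{-1}(i')$. The preimage of a pure $[i',j']$ is either empty or a pure interval $[i,j]$ of the same sign with $r_\Ga(i,j)\le r_{\Ga'}(f(i),f(j))\le r_{\Ga'}(i',j')$. So we have a $\Ga'$-cut.

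For the converse we construct a test permutation. We may assume $\Ga$ is nonempty. Let $k$ be its largest weight. Let $M\ge1$ bound the number of vertices of each diagram in $\cG$, and let $N\ge1$ exceed all their weights. Form an alphabet $A$ from intervals $A_1<\dots<A_m$ of size $Mk$, where $A_i$ has the sign of vertex $i$.

Define a unit diagram $E$ on $A$. Inside $A_i$, join every two letters at distance $k_i$. Then no arc yet starts at the last $k_i$ letters of $A_i$, and none ends at the first $k_i$. For each arc $(i,j)$ of $\Ga$, join one of the last $k_i$ letters of $A_i$ to one of the first $k_j$ letters of $A_j$. Since $\Ga$ is a diagram, this can be done without repeating a start or an end. Counting arcs shows that, for a pure interval $K\sbe A_i\cup\dots\cup A_j$,
\begin{equation}\label{E}
r_E(K)=r_\Ga(i,j)\qquad\text{if $K$ has at least $k$ letters from each of $A_i,\dots,A_j$.}
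\end{equation}
Proposition~\ref{ranks} (b), applied to the empty word, gives a word $u$ with $\rho_u=r_E$. In particular $u$ uses every letter. Let $\si=\std u^{(N)}$. By~\eqref{E}, the intervals $A_i$ induce a $\Ga$-cut of $\si$. So $\si$ has a $\Ga'$-cut for some $\Ga'\in\cG$.

Divide $A_i$ into $M$ groups of $k$ consecutive letters. Each group corresponds to an interval of values of $\si$, and the $\Ga'$-cut splits at most $M-1$ of these intervals. So some group $G_i\sbe A_i$ has all its values in one block, say block $f(i)$. The map $f$ is weakly increasing. It preserves signs, because a positive letter yields an increasing subsequence of length $N$, which is too long for a negative block, and similarly for a negative letter.

Finally, suppose $i\le j$ and $[f(i),f(j)]$ is pure. Apply~\eqref{E} to the smallest interval containing $G_i$ and $G_j$. We find a monotone subsequence of length $r_\Ga(i,j)$ in blocks $f(i),\dots,f(j)$, in the direction restricted by $\Ga'$. Hence $r_\Ga(i,j)\le r_{\Ga'}(f(i),f(j))$, and $f$ is a morphism.
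\end{proof}

\begin{lem}\label{reduced}
For each diagram $\Ga$ there is a reduced diagram $\Ga'$ with $\Ga\le\Ga'\le\Ga$. On reduced diagrams, $\le$ is a partial order.
\end{lem}
\begin{proof}
Suppose there are $k_i$ arcs $(i,i+1)$. Discard them, and merge $i$ and $i+1$ into one vertex of weight $k_{i+1}$. No other arc started at $i$, and at most $k_i+(k_{i+1}-k_i)$ arcs end at the new vertex. So the result is a diagram $\Ga'$, and each of its pure intervals has the same rank as its preimage in $\Ga$. It follows that the merging map is a morphism $\Ga\to\Ga'$. Its section sending the new vertex to $i+1$ is a morphism $\Ga'\to\Ga$, because $r_\Ga(i,j)=r_\Ga(i+1,j)$ for $j>i$. The case of $k_{i+1}$ arcs is symmetric. Induction on $m$ gives the first statement.

For the second, we show that the only morphism $h$ from a reduced $\Ga$ to itself is the identity. Some positive power $e$ of $h$ is idempotent. If $h$ is not injective, then some fiber of $e$ is an interval with more than one element, and it contains its own image $p$. So there is a pair $\{i,i+1\}$ containing $p$ which is mapped to $p$. This gives $r(i,i+1)\le k_p$. But in a reduced diagram $r(i,i+1)>\max(k_i,k_{i+1})$. Hence $h$ is injective and weakly increasing, so it is the identity.

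Now if $\Ga\le\Ga'\le\Ga$ with both diagrams reduced, the two morphisms are inverse bijections. So the diagrams have the same signs and the same ranks. The ranks determine the weights and the number of arcs inside each pure interval, and these determine the arcs. Thus $\Ga=\Ga'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $L$ as a finite union of products as in Theorem~\ref{products}. Consider one of them. Let its starred factors be $B_1^*,\dots,B_m^*$ in order, and let $e$ be the number of its other factors. Then $B_1^*\cdots B_m^*\sbe L$, so Lemma~\ref{extract} gives a diagram $\Ga$ with $\cC(\Ga)\sbe\cC$.

Let $\si\in\fS_n$ be Knuth equivalent to $\phi(\omega)$ for some $\omega$ in this product. If $m=0$ then $n\le e$ and $\si\in\cC(\Ga)^{+e}$. Otherwise divide $[n]$ into $m$ consecutive blocks, the $i$th of which includes the positions of $\omega$ coming from $B_i^*$. At most $e$ positions come from the other factors. By Lemma~\ref{extract} (a), for each pure $[i,j]$ we can destroy all violations for $[i,j]$ in blocks $i,\dots,j$ of $\phi(\omega)$ by deleting at most $e$ entries. By Theorem~\ref{RS} (c) and (d), the same is true of $\si$, although the entries deleted may be different. Making these deletions for every pure interval shows that $\si\in\cC(\Ga)^{+em^2}$.

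Every element of $\cC$ is Knuth equivalent to an element of $\phi(L)$. So the diagrams coming from our products form a finite set $\cG$ with $\cC(\cG)\sbe\cC\sbe\cC(\cG)^{+c}$ for some $c$. By Lemmas~\ref{order} and~\ref{reduced}, we may replace each diagram by a reduced one and keep only the maximal ones. This proves existence.

For any such $\cG$, Proposition~\ref{basic} and~\eqref{core} show that $\cC(\cG)=\cC^\circ$. If two finite antichains give the same class, then by Lemma~\ref{order} each member of either one lies below a member of the other, so they are equal. This proves uniqueness.

Finally, let $\cG$ be any nonempty finite antichain. By Proposition~\ref{basic}, $\cC(\cG)$ is a Knuth closed class equal to its core. It is proper, since it omits any permutation containing a forbidden pattern of each $\cC(\Ga)$ with $\Ga\in\cG$. Together with the previous paragraphs this gives the stated bijection.
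\end{proof}

\section{Consequences and sharpness}\label{cs}

Although Theorem~\ref{main} has an error term, it yields exact statements. The first decides when Knuth moves and deletions generate everything.

\begin{cor}\label{generate}
For a nonempty set $X$ of permutations, the following are equivalent:
\begin{enumerate}
\item[(i)] every permutation can be obtained from an element of $X$ by a sequence of Knuth moves and deletions,
\item[(ii)] for all $n\ge1$ and $J\sbe[n-1]$, some element of $X$ contains a pattern in $D_J^{-1}\sbe\fS_n$.
\end{enumerate}
In particular, every proper Knuth closed class is contained in some $\Av(D_J^{-1})$.
\end{cor}
\begin{proof}
The permutations obtainable from $X$ form the smallest Knuth closed class $\cC$ containing $X$. If (ii) fails, then $\cC$ lies in the proper Knuth closed class $\Av(D_J^{-1})$, so (i) fails.

Suppose (i) fails, and take $\cG$ and $c$ from Theorem~\ref{main}. Let $M\ge1$ bound the number of vertices of each diagram in $\cG$, and let $N\ge1$ exceed all their weights. Divide $[2M(N+c)]$ into $M$ intervals of equal size. Choose $J$ so that, in any $\si\in D_J^{-1}$, the lower half of each interval appears in increasing order and the upper half in decreasing order. Delete at most $c$ entries of such a $\si$ and cut its values into at most $M$ blocks. Some interval is not split, so some block contains both $\iota_N$ and $\delta_N$. This is not a $\Ga$-cut for any $\Ga\in\cG$. Hence $\cC$ is disjoint from $D_J^{-1}$, and (ii) fails.
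\end{proof}

The second characterizes the classes arising from Schensted's theorem. The {\em direct sum} $\si\oplus\tau$ consists of $\si$ followed by a copy of $\tau$ on larger values.

\begin{cor}
The proper Knuth closed classes that are closed under direct sums are exactly the $\Av(\delta_k)$.
\end{cor}
\begin{proof}
These classes have the stated properties. Let $\cC$ be any such class, with $\cG$ and $c$ as in Theorem~\ref{main}. If $\delta_k\in\cC$, then $\cC$ contains a direct sum of arbitrarily many copies of $\delta_k$. After at most $c$ deletions this sum has a $\Ga$-cut for some $\Ga\in\cG$, and one block contains many intact copies. That block has a long increasing subsequence, so its vertex is positive, and its weight is at least $k$. Thus $\Av(\delta_{k+1})\sbe\cC(\Ga)\sbe\cC$. As $\cC$ is proper, there is a largest $k\ge0$ with $\delta_k\in\cC$, and then $\cC=\Av(\delta_{k+1})$.
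\end{proof}

The Schur expansion for any core can be read from its diagrams. This is an analogue of the rule for superstandard hooks in~\cite[Section 3]{bs}.

\begin{prop}
If $\Av(\Pi)=\cC(\cG)$, then the coefficient of $s_\la$ in $Q_n(\Pi)$ counts the standard Young tableaux of shape $\la$ with the following property. There are $\Ga\in\cG$ and $0=n_0\le\dots\le n_m=n$ such that no pure $[i,j]$ admits $r_\Ga(i,j)+1$ increasing entries in $[n_{i-1}+1,n_j]$ whose rows (if $[i,j]$ is positive) or columns (if it is negative) strictly increase.
\end{prop}
\begin{proof}
Increasing entries in strictly increasing rows are the decreasing subsequences of the row word. Those in strictly increasing columns are the increasing subsequences of the column word. Now use Theorem~\ref{RS} and~\eqref{schur}.
\end{proof}

We next show that both qualifications in Theorem~\ref{swap} are needed. The class $\Av(21)^{+c}$ is Knuth closed by Theorem~\ref{RS} (d), and its core is $\Av(21)$. So there is no universal bound on the constant in Theorem~\ref{main}. Nor can one take $c=0$ in Theorem~\ref{swap} by choosing the $\Sigma_i$ differently. Suppose $\Av(21)^{+1}$ were a finite union of classes $\Av(\Sigma_i)$ with $\Sigma_i$ swap closed. One of them would contain $n,1,2,\dots,n-1$ for infinitely many $n$. More strongly, it can be chosen to contain infinitely many of the permutations
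$$
n+1,\,1,\,2,\,\dots,\,n,\,n+2,\,\dots,\,2n.
$$
Their patterns realize every $i$-descent set of size at most one. So this $\Av(\Sigma_i)$ would contain all permutations with at most one $i$-descent, including $3412\notin\Av(21)^{+1}$.

To see that a union is needed, consider three diagrams without arcs, listed by their signed weights:
$$
\Ga_1=(+2),\qquad\Ga_2=(+1,-1,+1),\qquad\Ga_3=(+1,+1,+1).
$$
Let $\cC=\cC(\Ga_1)\cup\cC(\Ga_2)$, and suppose $\Av(\Sigma)\sbe\cC\sbe\Av(\Sigma)^{+c}$ with $\Sigma$ swap closed. Then $\cC=\Av(\Sigma)$ by~\eqref{core}. Every $J\sbe[n-1]$ with $\#J\le2$ is the $i$-descent set of a member of $\cC\cap\fS_n$. If $J=\{j,j+1\}$, reverse the entries $j,j+1,j+2$ of $\iota_n$, and otherwise exchange $j$ and $j+1$ for each $j\in J$. So no element of $\Sigma$ has two or fewer $i$-descents. The permutations with at most two $i$-descents form the class $\cC(\Ga_3)$, and it follows that $\cC(\Ga_3)\sbe\cC$. This contradicts Lemma~\ref{order}, because $\Ga_3$ has no morphism to $\Ga_1$ or to $\Ga_2$.

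We close by noting two things that Theorem~\ref{main} does not do. It does not list the Knuth closed classes with a given core. These contain arbitrary finite data, since adding all permutations of length less than $n$ and any union of Knuth classes in $\fS_n$ preserves both Knuth closure and the core. It also does not cover sets such as $\Pi=\{132,213\}$, for which every $Q_n(\Pi)$ is Schur nonnegative~\cite{hps} although $\Av(\Pi)$ is not Knuth closed. That class meets every $D_J^{-1}$, so by Corollary~\ref{generate} it lies in no proper Knuth closed class.

\end{document}
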